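\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\LA}{\langle}
\newcommand{\RA}{\rangle}
\newcommand{\vep}{\varepsilon}
\newcommand{\cE}{{\cal E}}
\newcommand{\cP}{{\cal P}}
\newcommand{\Tr}{{\rm Trace}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}
\title{The Farey Spin Chain at and across its Critical Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the mean square magnetization of the Farey spin chain with an
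error that tends to zero uniformly in the temperature. At the critical point
its limit is $1/3$. For a chain of $k$ spins the jump from zero to one is
resolved into a logistic curve of width $\ln k/k$, and the critical
fluctuations obey a Cauchy law. We also find all Gibbs measures of the
infinite chain.
\end{abstract}

\section{Introduction}
What does a magnet do at the very temperature where its magnetization jumps
from zero to saturation? Contucci, Kleban and Knauf \cite{CKK} proved that the
Farey chain of $k$ spins has such a jump: as $k\to\infty$, the mean square
magnetization $\LA m_k^2\RA_k(\beta)$ tends to one for each inverse
temperature $\beta>2$, and to zero for each $\beta<2$.

Their theorems leave out $\beta=2$, and they do not describe how a long chain
passes from one regime to the other. Later work on the critical point
\cite{FKO,FK,PFK,BFKP} deals with the free energy per spin. This quantity is too
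coarse to decide the question, because the competing phases turn out to have
weights of order one.

Here we show that, uniformly in $\beta\ge0$,
\[
\LA m_k^2\RA_k(\beta)=
\frac{1}{1+2\exp\left(\frac{\pi^2}{12}(2-\beta)\frac{k}{\ln k}\right)}
+O\left(\frac{\ln\ln k}{\ln k}\right)
\]
({\em Theorem \ref{main}}\,). The formula contains both magnetization theorems
of \cite{CKK}, and it gives the critical value $1/3$.

The proof rests on a comparison, made in {\em Sections 3 and 4}, between the
critical Boltzmann weights and the continued fraction of a random real number.
The comparison loses no constant factor. It shows that the excited states have
total weight tending to $1$, against $1/2$ for the two ground states
({\em Theorem \ref{part}}\,). In these excited states the magnetization is of
order $1/\ln k$ and asymptotically Cauchy distributed
({\em Theorem \ref{cauchy}}\,).

It was conjectured in \cite{CKK} that there are two extremal Gibbs measures at
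low temperature and a single one at high temperature. In {\em Section 8} we
solve the Dobrushin--Lanford--Ruelle equations for all $\beta>0$
({\em Theorem \ref{gibbs}}\,). The first half of the conjecture holds, even at
$\beta=2$. The second half holds once the two ground states, which solve these
equations at every $\beta>0$, are set aside.

\section{The Model}
The Farey chain is due to Kleban and \"Ozl\"uk \cite{KO}. It has the same free
energy as Knauf's number-theoretical chain \cite{Kn}, whose phase transition was
established in \cite{CK}. Fiala, Kleban and \"Ozl\"uk \cite{FKO} deduced from
work of Prellberg and Slawny \cite{PS} that the free energy vanishes like
$(2-\beta)/\ln(2-\beta)$ as $\beta\uparrow2$.

An external field was treated by renormalization group arguments in \cite{FK},
where finite-size scaling is also discussed heuristically, and by a cluster
approximation in \cite{PFK}. Bandtlow, Fiala, Kleban and Prellberg \cite{BFKP}
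found the free energy of a closely related chain near the critical point, as a
function of temperature and field. We share with \cite{PFK,BFKP} the
decomposition into blocks of equal spins. Its relation to the Gauss map, and the
reduced temperature $\frac{\pi^2}{12}(2-\beta)$, appear in \cite{BFKP}.
A separate line of work, reviewed in \cite{Te}, counts states of given energy
after summing over all chain lengths. To our knowledge neither the critical
magnetization nor the Gibbs measures have been determined before.

Let $A_0:=A:=\mat1011$ and $A_1:=B:=\mat1101$. For $\sigma\in\{0,1\}^k$ put
\[
M(\sigma):=A_{\sigma_1}\cdots A_{\sigma_k},\qquad T_k(\sigma):=\Tr\,M(\sigma).
\]
The {\em energy} is $\ln T_k$. Thus $Z_k(\beta):=\sum_\sigma T_k(\sigma)^{-\beta}$
is the partition function, and $\LA\cdot\RA_k(\beta)$ denotes the expectation
with weights $T_k^{-\beta}/Z_k(\beta)$. The {\em mean magnetization} is
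\[
m_k:=\frac1k\sum_{i=1}^k s_i,\qquad s_i:=(-1)^{\sigma_i}.
\]
With $P:=\mat0110$, flipping all spins turns $M$ into $PMP$, and reversing their
order turns $M$ into $PM^tP$. So $T_k$ is invariant under these operations, as
well as under cyclic shifts, and we think of the sites as forming a ring.

The two constant configurations are the {\em ground states}, with $T_k=2$. All
others are called {\em excited}. Let $Z_k^*(\beta)$ be their total weight, and
let $\LA\cdot\RA_k^*$ be the expectation conditioned on being excited. With
$R_k:=2^{\beta-1}Z_k^*$ the ground states together have probability
$1/(1+R_k)$, and
\begin{equation}\label{split}
\LA m_k^2\RA_k=\frac1{1+R_k}+\frac{R_k}{1+R_k}\LA m_k^2\RA_k^* .
\end{equation}

We shall use the abbreviations
\[
\gamma:=\frac{\pi^2}{12\ln2},\quad n_k:=\frac{k}{\log_2k},\quad
\kappa_k:=\gamma n_k=\frac{\pi^2k}{12\ln k},\quad
\delta_k:=\frac{\ln\ln k}{\ln k}.
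\]
The letter $C$ denotes positive constants which may change from line to line,
and $f\asymp g$ means $C^{-1}g\le f\le Cg$. Asymptotic estimates are asserted
for $k\ge k_0$. Unless $\beta$ is declared fixed, neither the constants nor
$k_0$ depend on $\beta$.

\section{A Continued Fraction Interpretation}
A {\em composition} is a finite, possibly empty, sequence $c=(c_1,\ldots,c_n)$ of
positive integers. We call it odd or even according to the parity of $n$, and
write $|c|:=\sum_ic_i$ and $D(c):=\sum_i(-1)^ic_i$. With $K_a:=\mat a110$ define
$q,x,y,z$ by
\[
K(c):=K_{c_1}\cdots K_{c_n}=q(c)\begin{pmatrix}1&y(c)\\x(c)&z(c)\end{pmatrix}.
\]
Then $x,y,z\in[0,1]$, and $q(c)\ge2^{(n-1)/2}$ is the denominator of the
continued fraction $x(c)=[0;c_1,\ldots,c_n]$. Under concatenation
\begin{equation}\label{concat}
q(c,c')=q(c)q(c')\bigl(1+y(c)x(c')\bigr).
\end{equation}
The compositions with $|c|\ge2$ fall into pairs of {\em partners}
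\[
(c_1,\ldots,c_n)\ \longleftrightarrow\ (c_1,\ldots,c_n-1,1)\qquad(c_n\ge2),
\]
the two expansions of one rational number in $(0,1)$. Partners have the same
$|c|$ and $q(c)$, they have opposite parity, and their values of $D$ differ by
$2$. We put
\[
u_j=u_j(\beta):=\sum_{|c|=j}q(c)^{-\beta}\qquad(j\ge0).
\]
For $j\ge2$ each parity contributes exactly half of $u_j$. By (\ref{concat}), and
by considering $c=(j)$,
\begin{equation}\label{super}
u_{i+j}\ge2^{-\beta}u_iu_j\quad(i,j\ge0),\qquad u_j\ge j^{-\beta}\quad(j\ge1).
\end{equation}

An excited configuration cuts the ring into an even number of maximal
{\em blocks} of equal spins. Let $\ell$ be the length of the block containing
site $1$, and let $c$ list the lengths of the following blocks in cyclic order.

\begin{lemma}\label{blocks}
Each odd composition $c$ with $|c|<k$ arises from exactly $2\ell$ excited
configurations, where $\ell=k-|c|$. For these
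\begin{equation}\label{trace}
T_k=q(c)\bigl(\ell+x(c)+y(c)\bigr),\qquad km_k=s_1\bigl(\ell+D(c)\bigr).
\end{equation}
For $\beta\ge0$ and $1\le a<k$, the total weight $W_k(a)$ of the excited
configurations with $\ell=a$ satisfies
\begin{equation}\label{W}
3^{-\beta}a^{1-\beta}u_{k-a}\le W_k(a)\le2a^{1-\beta}u_{k-a}.
\end{equation}
\end{lemma}
\pf Given $c$, it remains to choose $s_1$ and the position of site $1$ within
its block. To compute the trace we may assume $\sigma_1=1$. Since
$B^aP=PA^a=K_a$,
\[
T_k=\Tr(B^\ell A^{c_1}B^{c_2}\cdots A^{c_n})=\Tr(K_\ell K(c)),
\]
which is the first formula. The second is immediate. Finally (\ref{W}) follows
from $a\le a+x+y\le3a$, as odd compositions contribute at least half of
$u_{k-a}$. \epf

The following estimate is known, see \cite{Du}. We include its short proof.

\begin{lemma}\label{ulow}
For fixed $\beta>2$ one has $u_j\asymp j^{-\beta}$ $(j\ge1)$.
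\end{lemma}
\pf A composition of $j$ with $n$ parts can be written as $(c',a,c'')$ with
$a\ge j/n$. If $c',c''$ have $n',n''$ parts, then $n\le(n'+1)(n''+1)$, so by
(\ref{concat})
\[
u_j\le j^{-\beta}\Bigl(\sum_{c'}(n'+1)^\beta q(c')^{-\beta}\Bigr)^2 .
\]
The sum converges, since $n'\le1+2\log_2q(c')$ and at most $2q$ compositions
have denominator $q$. The lower bound is in (\ref{super}). \epf

\section{Comparison with the Lebesgue Measure}
Let $a_1,a_2,\ldots$ be the continued fraction digits of a random point of
$(0,1)$. We write $\bP,\bE$ when the point has Lebesgue distribution, and
$\bP_G,\bE_G$ when it has the Gauss density $1/((1+x)\ln2)$. Under $\bP_G$ the
digits are stationary, with $\bP_G(a_1\ge j)=\log_2(1+1/j)$. Put
\[
S_n:=a_1+\cdots+a_n,\quad D_n:=D(a_1,\ldots,a_n),\quad q_n:=q(a_1,\ldots,a_n).
\]
The usual formula for the length of a continued fraction interval reads
\begin{equation}\label{cyl}
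\bP\bigl((a_1,\ldots,a_n)=c,\ a_{n+1}\ge a\bigr)=\frac1{q(c)^2\,(a+y(c))}.
\end{equation}
We rely on three published results.
\begin{itemize}
\item[(F1)] (Kuzmin and L\'evy, see \cite[Ch.~1 and 2]{IK}.) There is
$\vartheta\in(0,1)$ with the following property for all $n,d\ge0$. Under $\bP$,
conditioned on $a_1,\ldots,a_n$, the law of $(a_{n+d+1},a_{n+d+2},\ldots)$ has
density $1+O(\vartheta^d)$ with respect to the $\bP_G$-law of $(a_1,a_2,\ldots)$,
with an absolute implied constant.
\item[(F2)] (Mayer \cite{Ma}.) There is $\vep_0>0$ such that
\[
\bE\,q_n^\vep\le C\exp\bigl(n(\gamma\vep+C\vep^2)\bigr)
\qquad(|\vep|\le\vep_0,\ n\ge0).
\]
Indeed the left side is at most $({\cal L}_\vep^n1)(0)$, where
${\cal L}_\vep f(y)=\sum_{a\ge1}(a+y)^{\vep-2}f(1/(a+y))$. This operator has a
simple, isolated, dominant eigenvalue which is analytic in $\vep$. At $\vep=0$
its value is $1$ and its derivative is L\'evy's constant $\gamma$.
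\item[(F3)] (Kesseb\"ohmer and Stratmann \cite[Theorem 1.3]{KS}.) As $j\to\infty$,
\[
\bP(S_n=j\mbox{ for some }n)\sim1/\log_2j .
\]
By (\ref{cyl}) with $a=1$, this implies $u_j(2)\asymp1/\ln(j+2)$.
\end{itemize}

For $k\ge2$ we now build an excited configuration from the digits. Let
\[
N:=\max\{n\ge0\mid S_n<k\}.
\]
If $S_N\ge2$, let $c$ be the odd one among $(a_1,\ldots,a_N)$ and its partner.
Otherwise let $c:=(1)$. Then choose uniformly one of the $2\ell$ configurations
belonging to $c$. In this way $\sigma$, $\ell$, $T_k$ and $m_k$ become random
variables under $\bP$. Since $q(c)=q_N$, (\ref{trace}) gives
\begin{equation}\label{dict}
|\ln(T_k/2)-\ln q_N|\le\ln k,\qquad|km_k-s_1D_N|\le\ell+2 .
\end{equation}

The point of the construction is that the probability $\bP(\sigma)$ is close to
the {\em unnormalized} critical weight of $\sigma$.

\begin{lemma}\label{compare}
For excited $\sigma$ we have $T_k(\sigma)^{-2}=\rho(\sigma)\bP(\sigma)$, where
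$\frac19\le\rho\le2$ and $|\rho-1|\le4/\ell$. Moreover
\begin{equation}\label{rho}
\bE|\rho-1|\le\frac C{\ln k},\qquad
\bP\Bigl(\ell>\frac k{(\ln k)^2}\Bigr)\le C\delta_k,
\end{equation}
and
\begin{equation}\label{mono}
Z_j^*(\beta)\le CZ_k^*(\beta)\qquad(2\le j\le k,\ 0\le\beta\le2).
\end{equation}
\end{lemma}
\pf {\bf 1)} Let $\nu(c)$ be the probability of obtaining $c$. If $|c|\ge2$ and
$c'$ is the partner of $c$, then by (\ref{cyl})
\[
\nu(c)=\frac1{q(c)^2}\Bigl(\frac1{\ell+y(c)}+\frac1{\ell+y(c')}\Bigr).
\]
For $c=(1)$ the cases $S_N=0$ and $S_N=1$ each have probability
$1/k=1/(\ell+1)$. So in all cases $2/(\ell+1)\le q(c)^2\nu(c)\le2/\ell$. As
$\bP(\sigma)=\nu(c)/(2\ell)$, (\ref{trace}) yields
\[
\frac{\ell^2}{(\ell+2)^2}\le\rho\le\frac{\ell+1}\ell ,
\]
and the pointwise bounds follow.

{\bf 2)} By 1) and (F3),
\[
\bP(\ell=a)\le\frac{2u_{k-a}(2)}a\le\frac C{a\ln(k-a+2)} .
\]
This is at most $C/(a\ln k)$ for $a\le k/2$, and its sum over $k/2<a<k$ is at
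most $C/\ln k$. Both estimates in (\ref{rho}) follow by summation.

{\bf 3)} For a given sequence of digits, $Q_k:=q(a_1,\ldots,a_N,k-S_N)$ is
nondecreasing in $k$: raising $k$ by one either raises the last entry or appends
a $1$. By (\ref{trace}), $\frac12\le T_k/Q_k\le3$. Hence
$Z_k^*(\beta)=\bE(\rho T_k^{2-\beta})\asymp\bE\,Q_k^{2-\beta}$ for
$0\le\beta\le2$, which gives (\ref{mono}). \epf

\section{The Partition Function}
To move away from $\beta=2$ we introduce the rescaled temperature and energy
\[
t:=(2-\beta)\kappa_k,\qquad X:=\ln(T_k/2)/\kappa_k\ge0 .
\]
By Lemma \ref{compare},
\begin{equation}\label{R}
R_k(\beta)=2\,\bE\bigl(\rho\,e^{tX}\bigr).
\end{equation}
The laws of large numbers of Khinchin for $S_n$ and of L\'evy for $\ln q_n$
(see \cite{IK}) say that $X$ is usually close to $1$. We need a quantitative
version which includes an exponential moment.

\begin{lemma}\label{energy}
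There are numbers $t_k\sim(\ln k)^2$ such that
\[
\bE\,e^{t_kX}\le e^{t_k(1+C\delta_k)} .
\]
Furthermore $\bE|X-1|\le C\delta_k$, and $N/n_k\to1$ in probability.
\end{lemma}
\pf {\bf 1)} Let $s:=(\ln k)^2/k$, $d:=\lceil(\ln k)^2\rceil$ and $v:=2sd$.
Summation by parts gives
\[
1-\bE_Ge^{-va_1}=(e^v-1)\sum_{j\ge1}e^{-vj}\log_2(1+1/j)=v\log_2(1/v)+O(v),
\]
so that $\bE_Ge^{-va_1}\le\exp(-v(1-C\delta_k)\log_2k)$.

For $n\le k$ put $r:=\max(\lfloor n/d\rfloor-1,0)$. Then
$S_n\ge\sum_{i=1}^d\sum_{j=1}^ra_{i+jd}$. We apply H\"older's inequality to the
$d$ inner sums, and then (F1) successively to the terms of each. This gives
\[
\bE\,e^{-2sS_n}\le\bigl((1+C\vartheta^d)\,\bE_Ge^{-va_1}\bigr)^r
\le C\exp\bigl(-2sn(1-C\delta_k)\log_2k\bigr),
\]
because $rv\ge2sn-2v$, while $v\ln k$ and $k\vartheta^d$ tend to zero.

Set $\vep:=(1-C_1\delta_k)\,s\log_2k/\gamma$, so that $\vep=o(\delta_k)$. If the
constant $C_1$ is large enough, (F2) and the Cauchy--Schwarz inequality give
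$\bE(q_n^\vep e^{-sS_n})\le C$ for all $n\le k$. Since $N\le S_N<k$,
\[
\bE\,q_N^\vep\le e^{sk}\sum_{n<k}\bE\bigl(q_n^\vep e^{-sS_n}\bigr)
\le Ck\,e^{(\ln k)^2}.
\]
Take $t_k:=\vep\kappa_k=(1-C_1\delta_k)(\ln k)^2$. By (\ref{dict}),
$e^{t_kX}\le2q_N^\vep$. As $\ln k=o(t_k\delta_k)$, the first assertion follows.
Jensen's inequality then gives $\bE X\le1+C\delta_k$.

{\bf 2)} By (F2) with $\vep=\pm k^{-1/2}$ and Markov's inequality,
\[
\bP\bigl(|\ln q_n-\gamma n|>k^{2/3}\bigr)\le C\exp(-k^{1/6})\qquad(n\le k).
\]
Summing over $n$ and using (\ref{dict}), we get
\begin{equation}\label{XN}
\bP\bigl(|X-N/n_k|>\delta_k\bigr)\le C/k .
\end{equation}

{\bf 3)} Let $\delta_k\le\alpha<1$ and $n:=\lceil(1-\alpha)n_k\rceil$. If
$N<(1-\alpha)n_k$, then $S_n\ge k$. Consider the truncated digits
$b_i:=\min(a_i,\alpha k)$. From $\bE_Gb_1\le\log_2(k+1)$ and (F1) we obtain
\[
\sum_{i\le n}\bE\,b_i\le(n+C)\log_2(k+1)\le k-\alpha k/2 .
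\]
Also by (F1), $\bE\,b_i^2\le C\alpha k$, and
$|{\rm Cov}(b_i,b_j)|\le C\vartheta^{j-i}(\ln k)^2$ for $i<j$. So
$\sum_{i\le n}b_i$ has variance at most $Cn\alpha k$. It differs from $S_n$ with
probability at most $Cn/(\alpha k)$. By Chebyshev's inequality
\[
\bP\bigl(N<(1-\alpha)n_k\bigr)\le\frac{Cn}{\alpha k}\le\frac C{\alpha\ln k}.
\]
Integration over $\alpha$ gives $\bE(1-N/n_k)_+\le C\delta_k$, and so
$\bE(1-X)_+\le C\delta_k$ by (\ref{XN}). Together with 1),
\[
\bE|X-1|=\bE(X-1)+2\,\bE(1-X)_+\le C\delta_k .
\]
The assertion on $N$ now follows from (\ref{XN}). \epf

\begin{theorem}\label{part}
At the critical point $Z_k(2)=\frac32+O(1/\ln k)$. With $t=(2-\beta)\kappa_k$,
\begin{align}
&R_k(\beta)=2e^t+O(\delta_k)&&(t\le0),\label{Ra}\\
&\ln\bigl(R_k(\beta)/2\bigr)=t+O\bigl((1+t)\delta_k\bigr)&&(0\le t\le\ln k),
\label{Rb}\\
&R_k(\beta)\ge e^{t/2}&&(t\ge0).\label{Rc}
\end{align}
\end{theorem}
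\pf We have $Z_k(2)=\frac12+\bE\rho$, and $\bE\rho=1+O(1/\ln k)$ by (\ref{rho}).

For $t\le0$ one has $|e^{tX}-e^t|\le2|X-1|$. This follows from the mean value
theorem if $X\ge\frac12$, and otherwise the left side is at most $1$. Hence
(\ref{R}) gives
\[
|R_k/2-e^t|\le\bE|\rho-1|+2\,\bE|X-1|\le C\delta_k .
\]

For $t\ge0$ let $\bE^*$ be the expectation with density $\rho/\bE\rho\le4$. The
two inequalities of Lemma \ref{energy} remain true for $\bE^*$, with a larger
$C$. Jensen's inequality gives $\bE^*e^{tX}\ge e^{t(1-C\delta_k)}$ for all
$t\ge0$, and
\[
\bE^*e^{tX}\le\bigl(\bE^*e^{t_kX}\bigr)^{t/t_k}\le e^{t(1+C\delta_k)}
\qquad(0\le t\le t_k).
\]
Since $R_k=2\,\bE\rho\cdot\bE^*e^{tX}$, this proves (\ref{Rb}) and (\ref{Rc}).
\epf

\section{Magnetization at All Temperatures}
It remains to show that the last term of (\ref{split}) is uniformly small. The
key is the observation of \cite[Proposition 6]{CKK} that the spins outside a
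given block tend to point against it. We give a direct proof by recursion, in
place of the polymer expansion used there.

\begin{propo}\label{corr}
For $\beta\ge0$ and $k\ge2$ one has $\LA m_k^2\RA_k^*\le\LA\ell\RA_k^*/k$.
\end{propo}
\pf By translation invariance $k\LA m_k^2\RA_k^*=\LA s_1\sum_js_j\RA_k^*$.
Condition on the block containing site $1$ and on its spin, which by symmetry we
take to be $s_1=-1$. It suffices to show that every $s_j$ outside the block has
nonnegative conditional expectation.

This is clear for the neighbours of the block. If there are further spins, they
form an unrestricted word $\tau$. Write $M(\tau)=\mat abcd$ and
\[
h:=a+b+c+d,\qquad r:=\frac{c+d-a-b}h,\qquad w:=\frac{c-b}h ,
\]
so that $|r|,|w|<1$. Since $AB^\ell A=\mat{\ell+1}{\ell}{\ell+2}{\ell+1}$,
\[
T_k=\Tr\bigl(AB^\ell A\,M(\tau)\bigr)=(\ell+1)\,h\,\Bigl(1-\frac w{\ell+1}\Bigr).
\]
Let $\cP$ be the set of functions of $\tau$ which are polynomials in the $s_j$
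with nonnegative coefficients. It is closed under sums, products and pointwise
limits.

For the empty word $h=2$ and $r=0$. Putting a spin $s$ in front of a word
replaces $h$ and $r$ by
\[
\frac32\,h\,\Bigl(1-\frac{sr}3\Bigr)\qquad\mbox{and}\qquad\frac{s+r}{3-sr}.
\]
Expanding in powers of $sr/3$, we see by induction that $r\in\cP$, and that
$-\ln h\in\cP$ up to an additive constant. Reversing $\tau$ exchanges $a$ and
$d$. So $w$ is the average of the values of $r$ on $\tau$ and on its reverse,
and $w\in\cP$.

Therefore $-\ln T_k\in\cP$ up to an additive constant, and exponentiation gives
$T_k^{-\beta}\in\cP$. This implies $\sum_\tau s_jT_k^{-\beta}\ge0$. \epf

\begin{lemma}\label{length}
For $0\le\beta\le2$ one has $\LA\ell\RA_k^*\le Ck/\ln k$ and
\begin{equation}\label{ugrow}
u_j\ge C^{-1}j^{-2}\exp\bigl((2-\beta)\kappa_j/2\bigr)\qquad(j\ge2).
\end{equation}
For fixed $\beta<2$ the sequence $\LA\ell\RA_k^*$ is bounded.
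\end{lemma}
\pf {\bf 1)} By (\ref{super}), $a^{-\beta}u_{j-a}\le4u_j$, so (\ref{W}) gives
$Z_j^*\le4j^2u_j$. Now (\ref{ugrow}) follows from (\ref{Rc}) for $j\ge k_0$, and
from (\ref{super}) for the remaining $j$.

{\bf 2)} Again by (\ref{W}) and (\ref{super}),
\[
\frac{W_k(a)}{Z_k^*}\le\frac{W_k(a)}{W_k(1)}\le\frac{Ca\,u_{k-a}}{u_{k-1}}
\le\frac{Ca}{u_{a-1}} .
\]
For fixed $\beta<2$ the series $\sum_aa^2/u_{a-1}$ converges by (\ref{ugrow}),
which proves the last assertion. Whenever $2-\beta\ge1/\ln k$, the same
estimates give
\[
\LA\ell\RA_k^*\le\sqrt k+Ck^5\exp\Bigl(-\frac{\sqrt k}{C(\ln k)^2}\Bigr)
\le C\sqrt k .
\]

{\bf 3)} Let $0\le2-\beta\le1/\ln k$. Then $aW_k(a)\le2e\,u_{k-a}$ by (\ref{W}).
On the other hand (\ref{mono}) and (\ref{W}) show that
\[
CkZ_k^*\ge\sum_{j=2}^kZ_j^*\ge\frac19\sum_{j=2}^k\sum_{b=1}^{j-1}\frac{u_{j-b}}b
\ge\frac19\sum_{a=1}^{k-1}u_{k-a}\ln a .
\]
Hence $\sum_{a>\sqrt k}aW_k(a)\le CkZ_k^*/\ln k$. The terms with $a\le\sqrt k$
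contribute at most $\sqrt k$ to $\LA\ell\RA_k^*$. \epf

\begin{theorem}\label{main}
As $k\to\infty$,
\[
\sup_{\beta\ge0}\left|\LA m_k^2\RA_k(\beta)-
\frac1{1+2e^{(2-\beta)\kappa_k}}\right|=O\Bigl(\frac{\ln\ln k}{\ln k}\Bigr).
\]
For fixed $\beta$ one has, more precisely,
\begin{align*}
&\LA m_k^2\RA_k(\beta)=O(1/k)&&(0\le\beta<2),\\
&\LA m_k^2\RA_k(\beta)=\tfrac13+O(1/\ln k)&&(\beta=2),\\
&1-\LA m_k^2\RA_k(\beta)\asymp k^{-\beta}&&(\beta>2).
\end{align*}
\end{theorem}
\pf {\bf 1)} For $\beta\le2$ the last term of (\ref{split}) is at most
$C/\ln k$, by Proposition \ref{corr} and Lemma \ref{length}. The same bound holds
for $\beta\ge2$, because $R_k(2)$ is bounded and
\[
R_k\LA m_k^2\RA_k^*=\frac12\sum_{\sigma\ {\rm excited}}m_k^2\,(T_k/2)^{-\beta}
\]
is nonincreasing in $\beta$.

{\bf 2)} We compare $1/(1+R_k)$ with $1/(1+2e^t)$. For $t\le0$ they differ by
$O(\delta_k)$, by (\ref{Ra}). The derivative of $z\mapsto1/(1+2e^z)$ has modulus
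at most $e^{-z}$. So for $0\le t\le\ln k$, (\ref{Rb}) and (\ref{Rc}) bound the
difference by $C(1+t)e^{-t/2}\delta_k\le C\delta_k$. For $t>\ln k$ both
quantities are at most $k^{-1/2}$. This proves the uniform estimate.

{\bf 3)} At $\beta=2$ we use 1) and $R_k(2)=2+O(1/\ln k)$. For fixed $\beta<2$
we have $\LA m_k^2\RA_k\le1/R_k+\LA\ell\RA_k^*/k=O(1/k)$.

For fixed $\beta>2$ we have $Z_k\asymp1$. On excited configurations
$1-m_k^2\le4(k-\ell)/k$, so (\ref{W}) and Lemma \ref{ulow} give
\[
1-\LA m_k^2\RA_k\le\frac Ck\sum_{a=1}^{k-1}a^{1-\beta}(k-a)^{1-\beta}
\le Ck^{-\beta}.
\]
The matching lower bound comes from the $2k$ configurations with a single
reversed spin, for which $T_k=k+1$ and $1-m_k^2=4(k-1)/k^2$. \epf

\section{Critical Fluctuations}
We next look at the small magnetization of the excited states inside the
critical window. By (\ref{dict}) it is governed by an alternating sum of
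continued fraction digits. Cauchy laws for such sums are familiar in other
ensembles, from Dedekind sums \cite{Va} and from the winding of modular geodesics
\cite{GL,Sa}. Steps 1) and 2) below follow the classical arguments of Bernstein
and Anscombe; the passage to the spin chain is provided by Lemmas \ref{compare}
and \ref{energy}.

\begin{theorem}\label{cauchy}
Suppose that $(2-\beta_k)\kappa_k\to t\in\bR$. At inverse temperature $\beta_k$
the probability that $|m_k|=1$ tends to $1/(1+2e^t)$. Conditioned on $|m_k|<1$,
the variable $\frac2\pi\,m_k\ln k$ converges in distribution to the Cauchy law
$dx/(\pi(1+x^2))$.
\end{theorem}
\pf The first assertion is contained in Theorem \ref{part}. The conditioned
measure has density $2\rho\,e^{(2-\beta_k)\kappa_kX}/R_k(\beta_k)$ with respect
to the $\bP$-law of $\sigma$. By Lemmas \ref{compare} and \ref{energy} and
Theorem \ref{part} this density tends to $1$ in probability, and hence in $L^1$
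by Scheff\'e's lemma. So we may work under $\bP$.

{\bf 1)} We claim that for each fixed $\theta\in\bR$
\begin{equation}\label{char}
\lim_{n\to\infty}\bE\,e^{i\theta D_n/n}=\exp\Bigl(-\frac{\pi|\theta|}{2\ln2}\Bigr).
\end{equation}
Put $\phi_j:=\exp(i\theta(-1)^ja_j/n)-1$. By (F1) with $d=0$, the conditional
expectation of $|\phi_j|$ given the earlier digits is $O(\ln n/n)$. As
$\bP_G\le\bP/\ln2$, it follows that $\bE_G|\phi_j\phi_{j'}|=O((\ln n/n)^2)$ for
$j\ne j'$.

Divide $\{1,\ldots,n\}$ into $r=\lfloor n/(b+d)\rfloor$ stretches of length
$b:=2\lceil\sqrt n\rceil$, each preceded by a gap of length
$d:=2\lceil(\ln n)^2\rceil$, and a remainder. Only $O(\sqrt n(\ln n)^2)$ indices
lie outside the stretches, so omitting them changes $\bE\prod_j(1+\phi_j)$ by
$o(1)$. By (F1) the remaining expectation is $\psi^r+O(r\vartheta^d)$, where
$\psi:=\bE_G\prod_{j\le b}(1+\phi_j)$.

Because $|1+\phi_j|=1$, the last product differs from $1+\sum_j\phi_j$ by at
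most $\sum_{j<j'}|\phi_j\phi_{j'}|$. The imaginary parts of the $\bE_G\phi_j$
cancel in pairs, so
\[
\psi=1-b\,\bE_G\bigl(1-\cos(\theta a_1/n)\bigr)+O\bigl((b\ln n/n)^2\bigr).
\]
Since $\bP_G(a_1=j)\sim1/(j^2\ln2)$,
\[
n\,\bE_G\bigl(1-\cos(\theta a_1/n)\bigr)\to
\frac1{\ln2}\int_0^\infty\frac{1-\cos\theta x}{x^2}\,dx=\frac{\pi|\theta|}{2\ln2}.
\]
As $rb/n\to1$, this proves (\ref{char}). In particular the family
$(D_j/j)_{j\ge1}$ is tight, under $\bP$ and under $\bP_G$.

{\bf 2)} Let $n:=\lfloor n_k\rfloor$. We show that $(D_N-D_n)/n\to0$ in
probability. Fix $\vep>0$. For small $\alpha>0$ put
$n_\pm:=\lfloor(1\pm\alpha)n\rfloor$ and
\[
p(\alpha):=\limsup_{k\to\infty}\ \max_{j\le n_+-n_-}\bP_G(|D_j|>\vep n).
\]
By tightness $p(\alpha)\to0$ as $\alpha\to0$.

Suppose that $|D_j-D_{n_-}|>2\vep n$ for some $j\in[n_-,n_+]$, and take the
first such $j$. Then $|D_{n_+}-D_{n_-}|>\vep n$ or $|D_{n_+}-D_j|>\vep n$. We
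apply (F1) with $d=0$ at time $n_-$, and at each possible value of $j$. This
bounds the upper limit of the probability of either event by $Cp(\alpha)$. By
Lemma \ref{energy}, $N\in[n_-,n_+]$ with probability tending to one. Hence
\[
\limsup_{k\to\infty}\bP(|D_N-D_n|>4\vep n)\le Cp(\alpha),
\]
and we let $\alpha\to0$.

{\bf 3)} By (\ref{rho}), $\ell/n_k\to0$ in probability. So (\ref{dict}) and 2)
show that $m_k\log_2k-s_1D_n/n\to0$ in probability. The sign $s_1$ is
independent of the digits, and the theorem follows from (\ref{char}). \epf

This also determines the finite-size scaling in an external field of order
$1/k$.

\begin{coro}
Let $(2-\beta_k)\kappa_k\to t\in\bR$, and multiply the Boltzmann weights by
$e^{Hm_k}$ with a fixed $H\in\bR$. Then the partition function tends to
$\frac12\cosh H+e^t$, and the expectation of $m_k$ tends to
$\sinh H/(\cosh H+2e^t)$.
\end{coro}
\pf In zero field each ground state has weight tending to $\frac14$. The excited
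states have total weight tending to $e^t$, and on them $m_k\to0$ in probability.
Now integrate the bounded functions $e^{Hm_k}$ and $m_ke^{Hm_k}$. \epf

\section{The Gibbs Measures}
In this section $\beta>0$ is fixed. No definition of an infinite volume Gibbs
measure is given in \cite{CKK}. We use the standard one of Dobrushin, Lanford and
Ruelle \cite{Ge}, with the conditional probabilities obtained as limits of those
of long rings. We first check that these limits exist.

Let $\omega\in\Omega:=\{0,1\}^\bZ$ and let $\Lambda=[i,j]$ be a finite interval.
Close $[i-n,j+n']$ to a ring, with spins $\tau$ in $\Lambda$ and $\omega$
elsewhere. Its trace is $\Tr(UM(\tau)V)$, where
\[
U:=M(\omega_{i-n},\ldots,\omega_{i-1}),\qquad
V:=M(\omega_{j+1},\ldots,\omega_{j+n'}).
\]
We normalize nonnegative vectors by $|\xi|:=\xi_1+\xi_2=1$. The normalized
columns of $V$ are the ends of a segment. These segments are nested as $n'$
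grows. They have length $O(1/n')$, because $\det V=1$ and the product of the two
column sums is at least $n'+1$. So they shrink to a vector $\xi$, uniformly in
$\omega$. In the same way the normalized rows of $U$ tend to a vector $\eta^t$.

With the unit vectors $e_1,e_2$ the trace is
$\sum_{r=1}^2(e_r^tU)M(\tau)(Ve_r)$. After division by a factor independent of
$\tau$, it therefore converges uniformly, as $n,n'\to\infty$, to
\[
g(\tau):=\eta^tM(\tau)\xi .
\]
For non-constant $\tau$ all entries of $M(\tau)$ are positive integers, so
$g(\tau)\ge1$. The values of $g$ on the two constant words add up to at least
$1$. Hence at most one value vanishes. We put
\[
\Gamma_\Lambda(\tau|\omega):=g(\tau)^{-\beta}\Big/\sum_{\tau'}g(\tau')^{-\beta},
\]
read as the point mass on the zero of $g$ if there is one. This expression is
continuous on the set of nonnegative vectors $(g(\tau))_\tau$ with at most one
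zero. By compactness the conditional probabilities of the rings converge
uniformly to $\Gamma_\Lambda$. So these kernels are continuous in $\omega$,
consistent, and invariant under shifts, reflection and spin flip.

A {\em Gibbs measure} is a probability measure on $\Omega$ whose conditional law
in each $\Lambda$, given the spins outside, is $\Gamma_\Lambda$.

If $\omega\equiv0$, then $\eta=e_1$, $\xi=e_2$ and $g(0,\ldots,0)=0$. So the
point masses $\mu_+$ and $\mu_-$ on the two constant configurations are Gibbs
measures for every $\beta>0$.

\begin{theorem}\label{gibbs}
For $\beta\ge2$ the Gibbs measures are exactly the convex combinations of $\mu_+$
and $\mu_-$.

For $0<\beta<2$ there is exactly one Gibbs measure $\mu_\beta$ which gives no
mass to the constant configurations. The measures of the finite rings converge
weakly to $\mu_\beta$, and the Gibbs measures are exactly the convex
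combinations of $\mu_+$, $\mu_-$ and $\mu_\beta$.
\end{theorem}
\pf We say that there is a {\em wall} at $i$ if $\sigma_i\ne\sigma_{i+1}$. Let
$\Omega'$ be the set of configurations with infinitely many walls in both
directions, and let $\mu$ be a Gibbs measure.

{\bf 1)} We first show that the events
\[
F_i:=\{\sigma\mid\sigma_i=1,\ \sigma_j=0\mbox{ for all }j<i\}
\]
have measure zero. Put $f_r(\xi):=\sum_{\tau\in\{0,1\}^r}|M(\tau)\xi|^{-\beta}$.
Let $i,i'\le n$ and $\Lambda:=[\min(i,i'),n]$. Both $F_i$ and $F_{i'}$ require
all spins to the left of $\Lambda$ to be $0$, and then $\eta=e_1$. Since
$e_1^tA^jB=(1,1)$ for all $j\ge0$, their unnormalized weights are
$f_{n-i}(\xi)$ and $f_{n-i'}(\xi)$, where $\xi$ depends on the spins to the right
of $n$. Thus $\mu(F_{i'})=\int_{F_i}f_{n-i'}(\xi)/f_{n-i}(\xi)\,d\mu$. Summing
over the disjoint events $F_{i'}$ with $i'\le n$, we get
\begin{equation}\label{first}
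1\ge\int_{F_i}\frac{\sum_{r\ge0}f_r(\xi)}{f_{n-i}(\xi)}\,d\mu .
\end{equation}
By the Euclidean algorithm, $M(\tau)(e_1+e_2)$ runs once through the pairs of
coprime positive integers as $\tau$ runs through all words. Therefore, with
Euler's function $\varphi$,
\[
\Sigma:=\sum_{r\ge0}f_r(e_1+e_2)=\sum_{q\ge2}\varphi(q)q^{-\beta},
\]
and this is finite exactly when $\beta>2$.
\begin{itemize}
\item If $\beta\le2$, the integrand in (\ref{first}) is infinite, because
$f_r(\xi)\ge f_r(e_1+e_2)$. So $\mu(F_i)=0$.
\item If $\beta>2$, we sort words by the position of their last $1$. As
$Ae_2=e_2$ and $Be_2=e_1+e_2$, this gives $f_r(e_2)\le1+\Sigma$, and by symmetry
the same bound holds for $e_1$. One coordinate of a normalized $\xi$ is at least
$\frac12$, so $f_r(\xi)\le C$. By homogeneity
\[
f_{r+r'}(\xi)=\sum_{\tau\in\{0,1\}^r}f_{r'}(M(\tau)\xi)\le Cf_r(\xi).
\]
So the integrand in (\ref{first}) is at least $(n-i)/C$, and $n\to\infty$ gives
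$\mu(F_i)=0$.
\end{itemize}
By symmetry there is almost surely no first and no last wall. Thus $\mu$ is
carried by $\Omega'$ and the two constant configurations. Membership in $\Omega'$
is not affected by changing finitely many spins. So if $\mu(\Omega')>0$, then
$\mu(\,\cdot\,|\Omega')$ is again a Gibbs measure. It remains to study Gibbs
measures with $\mu(\Omega')=1$.

{\bf 2)} Let $\mu$ be such a measure. For $a\in\bZ$, a composition $c$ and
$s\in\{0,1\}$, let $\cE(a,c,s)$ be the event that $\sigma_{a+1}=s$ and that the
walls in $[a,a+|c|]$ are exactly $a,\,a+c_1,\,a+c_1+c_2,\ldots,a+|c|$.

Take $n'>n\ge|a|+|c|+2$. Let $i$ be the leftmost wall in $[-n',-n]$ and $j$ the
rightmost wall in $[n,n']$. They exist with probability tending to one as
$n'\to\infty$. The event that they take given values depends only on the spins
outside $[i+2,j-1]$, and we condition on all these spins.

The possible words $(\sigma_{i+1},\ldots,\sigma_j)$ then correspond, through
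their block lengths, to the compositions $b$ of $j-i$ of one prescribed parity.
By symmetry assume $\sigma_i=0$. Let $\eta,\xi$ be the boundary vectors of
$[i,j+1]$. We have $\eta^tA=(1,\eta_2)$, $B\xi=(1,\xi_2)^t$ and
$PA\xi=(1,\xi_1)^t$. As in Lemma \ref{blocks}, it follows that
\[
\eta^tM(\sigma_i,\ldots,\sigma_{j+1})\xi=(1,\eta_2)\,K(b)\,(1,\theta)^t
\in[q(b),4q(b)],
\]
where $\theta=\xi_2$ for even $b$ and $\theta=\xi_1$ for odd $b$.

The event $\cE(a,c,s)$ means that $b=(c',c,c'')$, with $|c'|=a-i\ge2$,
$|c''|=j-a-|c|\ge2$, and prescribed parities of $c'$ and $c''$. Each parity
carries half of the corresponding sum $u_{|c'|}$, $u_{|c''|}$ or $u_{j-i}$. So
by (\ref{concat}) the conditional probability of $\cE(a,c,s)$ is
\begin{equation}\label{cond}
\asymp\ q(c)^{-\beta}\,\frac{u_{a-i}\,u_{j-a-|c|}}{u_{j-i}},
\end{equation}
with constants depending only on $\beta$.

{\bf 3)} Let $\beta\ge2$. By (F3) if $\beta=2$, and by Lemma \ref{ulow} if
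$\beta>2$,
\[
u_ru_{r'}/u_{r+r'}\le Cu_{\min(r,r')}\to0\qquad(\min(r,r')\to\infty).
\]
In (\ref{cond}) take $c$ empty, and let first $n'$ and then $n$ tend to infinity.
We find that a wall at $a$ has probability zero, for every $a$. This contradicts
$\mu(\Omega')=1$, and proves the theorem for $\beta\ge2$.

{\bf 4)} Let $\beta<2$. By (\ref{ugrow}), $\sum_j1/u_j<\infty$, so (\ref{super})
gives $\sum_{l\le i}u_l\le Cu_i$. From a composition of $i+j$ remove the first
part at which the partial sum exceeds $i$. By (\ref{concat}) this shows
\[
u_{i+j}\le\sum_{l\le i}u_l\sum_{l'\le j}u_{l'}\le Cu_iu_j .
\]
Thus $Cu_j$ is submultiplicative and $2^{-\beta}u_j$ is supermultiplicative. By
Fekete's lemma $u_j\asymp\lambda^j$ for some $\lambda>0$, and (\ref{cond})
yields
\[
\mu(\cE(a,c,s))\asymp q(c)^{-\beta}\lambda^{-|c|},
\]
with constants independent of $\mu$.

Within $\Omega'$, each cylinder set over an interval is a countable disjoint
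union of such events: use the nearest walls to the left and to the right of the
interval. Hence there is one constant $C$ such that $\mu'\ge\mu/C$ for any two
Gibbs measures $\mu,\mu'$ carried by $\Omega'$. This holds first on cylinders,
and then on all Borel sets.

Uniqueness now follows by a standard argument. If $\mu\ne\mu'$, let $\alpha<1$
be the largest number with $\mu'\ge\alpha\mu$. Then $(\mu'-\alpha\mu)/(1-\alpha)$
is a Gibbs measure carried by $\Omega'$. So it is at least $\mu/C$, contrary to
the choice of $\alpha$.

{\bf 5)} Still for $\beta<2$, extend the configurations of the ring periodically
to $\bZ$, and let $\mu$ be a weak limit point of the resulting measures as
$k\to\infty$. It is a Gibbs measure, because the conditional probabilities
converge uniformly to the continuous kernels $\Gamma_\Lambda$. By (\ref{Rc}) and
Lemma \ref{length},
\[
\mu(\sigma_1=\cdots=\sigma_a)\le
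\limsup_{k\to\infty}\Bigl(\frac1{1+R_k}+\frac{\LA\ell\RA_k^*}a\Bigr)\le\frac Ca .
\]
So $\mu$ gives no mass to the constant configurations. By 1) and 4) it is the
only Gibbs measure with this property. Hence all limit points coincide, and the
theorem follows. \epf

At $\beta=2$ the local and the global picture therefore differ. By Theorem
\ref{gibbs}, any fixed set of sites in a long critical ring is fully aligned with
probability tending to one. By Theorem \ref{cauchy}, the ring as a whole has
vanishing magnetization with probability tending to $2/3$.

\end{document}
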